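# Optimal Exponents for Winning Without Observing Payoffs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blum and Dutz showed that a player who never sees a payoff can win nearly every round of an unknown symmetric zero-sum game against several biased opponents. For two opponents, their bounds on the number of rounds not won are exponential in the number $n$ of actions and grow with the horizon. We determine the optimal exponent for both. Against Highest Average Payoff we improve $4^n$ to $\Theta(2^n)$. Against Follow-the-Leader we improve $3^n$ to $O(n^3)$ when distinct actions never tie, and we prove that $3^{n-o(n)}$ is necessary in general. All our upper bounds are independent of the horizon.

## 1. Model and results

A *game* is a skew-symmetric matrix $M\in\{-1,0,1\}^{n\times n}$. Action $i$ *beats* $j$ if $M[i,j]=1$. As in [2], all games are *permissible*: every action beats some action and is beaten by some action. A game is *tie-free* if $M[i,j]\ne0$ for all $i\neq j$.

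In each round the player and the opponent move simultaneously, and the player observes only the opponent's action. A *miss* is a round that the player does not win. We consider two opponents.

* **Follow-the-Leader (FTL)** plays the action $i$ of highest *score* $(Mc)_i$, where $c$ counts the player's past actions.
* **Highest Average Payoff (HAP)** plays the action with the highest average payoff over the rounds in which it used that action. Unused actions have average $0$.

Both break ties by a fixed order. The player knows $n$ and the opponent's rule, but neither $M$ nor the order.

### Previous results

Feldman, Kalai and Tennenholtz [3] introduced play without observed payoffs and showed how to approach the value of a symmetric game. Blum and Dutz [2] showed how to win. Over $T$ rounds they guarantee

* $O(4^n+n^4\log(nT))$ misses against HAP, and
* $O(3^n+n^4\log(nT))$ misses against FTL.

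Their halving predictor removes the dependence on $T$, at the price of exponential time per round. Their bounds for their other opponents are already polynomial. I know of no later improvement of these two bounds, even for tie-free games, and of no earlier exponential lower bound. The recent paper [1] studies a different problem, that of computing payoff-maximizing play against FTL and related learners.

### New results

Let $\Pi(n)$ be the prediction bound of Lemma 4. It is $O(n^2)$ if computation is unrestricted, and $n^{O(1)}$ with polynomial time per round. The upper bounds below count misses over the entire infinite play.

**Theorem 1 (HAP).**

(a) A deterministic player can guarantee at most $6\cdot2^n+\Pi(n)$ misses.

(b) Every deterministic player has at least $2^{n-2}-1$ misses in the first $2^{n-1}$ rounds of some tie-free game. For randomized players, the bound $(2^{n-2}-1)/(n-1)$ holds in expectation.

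**Theorem 2 (FTL, tie-free games).** A deterministic player can guarantee $O(n^3)+\Pi(n)$ misses in every tie-free game.

**Theorem 3 (FTL, all games).**

(a) A deterministic player can guarantee at most $(3^n+1)/2+\Pi(n)$ misses.

(b) For every $\varepsilon\in(0,1)$ there is a constant $C$ such that the following holds for all large $n$. Every player, even a randomized one, has at least $(3-\varepsilon)^n$ expected misses in the first $2^{Cn}$ rounds of some game.

Thus the optimal bases are exactly $2$ for HAP and $3$ for FTL. Allowing a factor $\mathrm{poly}(n,\log T)$ does not lower either base.

## 2. Prediction independent of the horizon

**Lemma 4.** Whatever the player does, the actions of FTL or HAP can be predicted with $O(n^2)$ errors in total. They can also be predicted with $n^{O(1)}$ errors in total, using time $\mathrm{poly}(n,\log t)$ in round $t$.

*Proof.* The first claim is from [2]: predict by majority vote over the at most $3^{n^2}n!$ consistent pairs of a game and an order. Each error halves their number.

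For the second, let $\pi_i\in\{1,\dots,n\}$ be the priority of $i$, with larger values preferred. FTL prefers $i$ to $j$ exactly when
$$n\big((Mc)_i-(Mc)_j\big)+\pi_i-\pi_j>0.$$
For HAP, let $S_i$ be the total payoff of $i$, and let $k_i$ be its number of uses, or $1$ if it is unused. The condition is then $n(k_jS_i-k_iS_j)+\pi_i-\pi_j>0$.

Both conditions have the form $\langle\varphi_{ij},z\rangle>0$. Here $\varphi_{ij}=-\varphi_{ji}$ is a known integer vector, and $z=(M,\pi)\in\mathbb Z^d$ with $d=n^2+n$ and $\|z\|_1\le2n^2$.

Frank and Tardos [4] give a polynomial-time algorithm that, from $\varphi\in\mathbb Q^d$ and a positive integer $H$, finds $\bar\varphi\in\mathbb Z^d$ with two properties:

* $\|\bar\varphi\|_\infty\le2^{4d^3}H^{d(d+2)}$;
* $\operatorname{sign}\langle\bar\varphi,x\rangle=\operatorname{sign}\langle\varphi,x\rangle$ for all integer $x$ with $\|x\|_1<H$.

Apply it with $H=2n^2+1$ for $i<j$, and put $\bar\varphi_{ji}=-\bar\varphi_{ij}$.

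Run the ellipsoid method [5] from the ball of radius $3n^2$. With current center $\hat z$, predict the action $i$ satisfying $\langle\bar\varphi_{ij},\hat z\rangle>0$ for all $j\ne i$. There is at most one such action; if there is none, predict arbitrarily.

After an error, the true action $b$ has some $j$ with $\langle\bar\varphi_{bj},\hat z\rangle\le0$, whereas $\langle\bar\varphi_{bj},z\rangle\ge1$. This gives a cut that retains a fixed ball of radius $2^{-\mathrm{poly}(n)}$ around $z$. Hence there are only $n^{O(1)}$ cuts. ∎

Once the player knows a beater of every action, it therefore has at most $\Pi(n)$ further misses. Against FTL, the first phase of the algorithm in [2] finds these beaters in $(3^n+1)/2$ rounds. It plays action $i$ for $3^{i-1}$ rounds, after which the opponent's action beats $i$. This proves Theorem 3(a).

## 3. Highest Average Payoff

Let $b_1,\dots,b_n$ be the opponent's order. As observed in [2], HAP plays $b_1$ until its total payoff reaches $-1$, then does the same with $b_2$, and so on. On reaching $b_n$, it stays at least while that action's total is nonnegative.

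We improve on [2] in two ways. We make $b_n$ behave like the other actions, and we read payoffs from the switching times so that the searches share information.

### Proof of Theorem 1(a)

Play action $1$ until the opponent uses the same action $b^*$ twice in a row. Action $1$ beats every earlier $b_i$, and we record this. At least two actions are not beaten by $1$, so $b^*\ne b_n$.

Next play $b^*$ for $2^{n+1}$ rounds. These are ties, so when the opponent eventually leaves $b^*$, its average exceeds $-2^{-(n+1)}$. Consequently the opponent also leaves $b_n$ as soon as its total reaches $-1$, provided this takes at most $2^{n+1}$ rounds.

Run the following search for $b^*$. Run it for each later action $b$ starting in the round after $b$ first appears. Whenever an entry of $M$ is recorded, record the transposed entry too.

> **Search$(b)$.** If a beater of $b$ is recorded, list only that action. Otherwise list all $a\ne b$ for which $M[b,a]$ is not recorded. Play the $i$-th listed action $a_i$ for $2^{i+1}$ rounds, for $i=1,2,\dots$. Stop on seeing the opponent switch.

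Let $e$ be the total payoff of $b$ when the search starts. Then $e\in\{0,2\}$ for $b^*$, and $e\in\{-1,0,1\}$ otherwise. If $e=-1$, the switch is seen in the first round of the search, and our preceding action beats $b$.

Otherwise, let $a_i$ be the first listed beater of $b$. Just before we play it, the total of $b$ is
$$S=e+\sum_{j<i}2^{j+1}M[b,a_j]\le2^{i+1}-2,$$
where each $M[b,a_j]\in\{0,1\}$. The opponent switches after exactly $S+1$ plays of $a_i$. This includes the case $b=b_n$, since $1+\sum_{j\le n-1}2^{j+1}<2^{n+1}$.

The switching time reveals $i$ and $S$. The binary digits of $S$ reveal $M[b,a_j]$ for all $j<i$. Record these entries and the beater $a_i$.

Put $\Phi_b=\{a_1,\dots,a_{i-1}\}$, and put $\Phi_b=\varnothing$ if the opponent left $b$ after one round. Apart from the $2^{n+1}$ deliberate ties, we have fewer than $4\cdot2^{|\Phi_b|}$ misses against $b$.

The listing rule ensures that $a\in\Phi_b$ and $b\in\Phi_a$ never both hold. Hence the nonempty sets $\{b\}\cup U$, over all $b$ and all $U\subseteq\Phi_b$, are distinct. It follows that
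$$\sum_b2^{|\Phi_b|}\le2^n-1.$$
Counting the round in which the last switch is observed, we learn a beater of every action with at most $4(2^n-1)+2^{n+1}+1\le6\cdot2^n$ misses. Lemma 4 finishes the proof. ∎

### Proof of Theorem 1(b)

For $h\ne1$, define a game $G_h$ as follows. Action $h$ beats $1$. Action $1$ beats all remaining actions, and these all beat $h$. Orient the other pairs arbitrarily, and put $1$ first in the opponent's order.

Say that $x\ne1$ *has a majority* when $c_x>\sum_{a\notin\{1,x\}}c_a$. In $G_h$ the opponent plays $1$ until $h$ has a majority. During that time, every play other than $h$ is a miss.

Run a deterministic player against the constant action $1$. By induction, when the $j$-th distinct action first gains a majority, its count is at least $2^{j-1}$ and the other counts total at least $2^{j-1}-1$. Let $h$ be an action other than $1$ that never gains a majority or, if there is none, the last to gain one.

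If $h$ gains a majority within $2^{n-1}$ rounds, the player has at least $2^{n-2}-1$ misses in $G_h$ by then. Otherwise at least half of those rounds are misses. Averaging over the $n-1$ games gives the randomized bound. ∎

## 4. Follow-the-Leader in tie-free games

Suppose FTL switches from $b$ to $b'$ after we play $a$. Then $M[b',a]>M[b,a]$. If $a=b$, this shows that $b'$ beats $b$. If $a\ne b$, tie-freeness forces $M[b,a]=-1$, so $a$ beats $b$. Thus **every switch reveals a beater of the action that was left.**

It remains to dislodge a new leader quickly, however long the history is. We do this by replaying the history at geometrically increasing scales.

**Lemma 5.** From $c\in\mathbb Z_{>0}^n$ one can compute, in polynomial time, a sequence of at most $9n(2n+5)$ actions with the following property. For every nonzero $d\in\{-2,\dots,2\}^n$ with $d\cdot c\le0$, some prefix has a count vector $v$ with $d\cdot v\le-5$.

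*Proof.* Relabel so that $c_1\ge\dots\ge c_n$. Put $J=2n+5$ and
$$v(\lambda)_j=\min\{\lfloor\lambda c_j\rfloor,\,9J\}.$$
Start with $\lambda=1/(c_1+1)$, so that $v(\lambda)=0$. While $\lambda c_n<3J$, do the following.

1. Move from $v(\lambda)$ to $v(2\lambda)$, raising coordinates in the order $1,\dots,n$.
2. Move from $v(2\lambda)$ to $v(3\lambda)$, raising coordinates in the order $n,\dots,1$.
3. Triple $\lambda$.

The total length is at most $9Jn$.

Let $f$ be the least index with $d_f\ne0$. Some iteration has $J\le\lambda c_f<3J$, and during it the cap $9J$ is inactive on the support of $d$. Let $\mathbf e_f$ be the $f$-th unit vector.

* If $d_f<0$, stop just after raising $f$ in step 1. On the support of $d$, the counts are $\lfloor\lambda c+\lambda c_f\mathbf e_f\rfloor$.
* If $d_f>0$, stop just before raising $f$ in step 2. On the support of $d$, the counts are $\lfloor3\lambda c-\lambda c_f\mathbf e_f\rfloor$.

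Rounding contributes at most $2n$, so in both cases $d\cdot v\le-J+2n=-5$. ∎

### Proof of Theorem 2

Record a beater at every switch, and run the predictor throughout.

First play each action once. Play arbitrarily in round $n+1$, and then copy the opponent's action until it switches. A beater of that action trails it by at most $2n+2$ and gains $1$ per round, so this opening takes $O(n)$ rounds.

Afterwards, whenever a beater of the opponent's latest action is known, play the recorded beater of the predicted action. Play arbitrarily if the predicted action has none.

In the remaining case, the opponent has just switched from some $b'$ in round $t$ to an action $b$ in round $t+1$, and $b$ has no recorded beater. Let $c$ be the counts before round $t$; they are all positive. The vector $d=M[b,\cdot]-M[b',\cdot]$ is nonzero and satisfies $d\cdot c\le0$.

Play the sequence of Lemma 5, followed by one arbitrary action, and stop on seeing a switch. Rounds $t$ and $t+1$ add at most $4$ to the score difference between $b$ and $b'$. Some prefix of the sequence therefore puts $b$ strictly behind $b'$, so a switch does occur. It reveals a beater of $b$.

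There are at most $n$ such episodes, each of length $O(n^2)$. Any other miss after the opening is a prediction error or a round that triggers an episode. ∎

## 5. Follow-the-Leader: the lower bound

In our games, almost all actions belong to a *pool* that hides two special actions $u$ and $h$. Only $h$ beats $u$. Testing pool actions directly costs a factor of nearly $3$ per action. Steering the opponent towards $u$ costs a large factor per small group of candidates. Yet a player who keeps winning must eventually bring $u$ to the lead, and by then it is too expensive to identify $h$.

### 5.1 Parameters

Let $N=\lfloor(3-\varepsilon)^n\rfloor$. Choose the following constants in order:

* a positive integer $s$ with $\theta:=3-2^{1-s}>3-\varepsilon$;
* $\eta>0$ with $\log_\theta(3-\varepsilon)<1-2\eta$;
* an integer $g$ with $\frac\eta2(\eta g-1)>8s+1$;
* an integer $K\ge10^4(g+1)^2$ with $2g\log_K3<\eta/2$.

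From now on $n$ is large, and implied constants depend only on $\varepsilon$. Put
$$q=\lfloor2\log_K(4N)\rfloor+2,\qquad \ell=2\Big\lfloor\sqrt{(n-n^{2/3})/g}\Big\rfloor,\qquad k=(\ell/2)^2.$$
Then $K^{(q-1)/2}>4N$, $gq\le\eta n/2$, and $n-o(n)\le gk\le n-n^{2/3}$.

### 5.2 A counting system

The following system cycles with geometrically growing phases, in the spirit of Shapley's example for fictitious play [6].

There are two *rings*, with $\ell$ and $\ell+1$ *blocks*, indexed cyclically. Each block has *banks* $0,\dots,g$, and each bank has $2K$ *units*. There are $m=O(\sqrt n)$ units in all.

For counts $y\in\mathbb Z_{\ge0}^m$, write $|y|$ for their sum. Let $Y_i^\beta$ be the total count in bank $\beta$ of block $i$, and let
$$I_i^\beta=\sum_{j\notin\{i-1,i\}}Y_j^\beta,$$
where the sum is over the same ring. Primes mark the second ring when both rings occur in a formula.

The *load* of a unit $v$ in block $i$, and the *level* of the system, are
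$$L_v=2y_v+I_i^0,\qquad \Lambda=\min_vL_v.$$
Thus $L_v=(Wy)_v$, where $W$ has diagonal entries $2$ and all other entries in $\{0,1\}$. Averaging the loads in bank $0$ of any block gives
$$F:=|y|-\Lambda\ \ge\ (1-1/K)\,Y_i^0\ \ge\ 0.\tag{1}$$

A *step* increases one $y_v$ by $1$. It is *regular* if $L_v=\Lambda$ just before it. All sequences of steps start from $y=0$.

A *state* is one of the $k$ pairs $(i,j)\in\{0,2,\dots,\ell-2\}^2$. A *label* $p=(i,j,t)$ consists of a state and a *type* $t\in\{1,\dots,g\}$. Its load is
$$L_p=\sum_{\beta=0}^t\big(I_i^\beta+I_j'^{\,\beta}\big)=\rho_p\cdot y,\qquad \rho_p\in\{0,1\}^m.$$
The state $(i,j)$ is *open* if $L_{(i,j,1)}<\Lambda$. If a state is not open, all its labels have load at least $\Lambda$.

**Lemma 6 (opening states is slow).** In any sequence of steps, once $q$ distinct states have been open, we have $F>4N$. Moreover $L_{p'}-L_p>4N$ whenever $p$ and $p'$ have the same state and $p'$ has the higher type.

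*Proof.* If $(i,j)$ is open, each unit $v$ of block $i$ has $2y_v\ge\Lambda-I_i^0\ge I_i^1+1$. Hence $Y_i^\beta\ge K(I_i^1+1)$ for every $\beta$. The same holds for block $j$ of the second ring.

List the $q$ states in order of opening. In one of the rings the index changes $z\ge(q-1)/2$ times along the list, passing through $i_0,\dots,i_z$. Distinct indices of states are not adjacent in the ring, so $I^1_{i_r}\ge Y^1_{i_{r-1}}$. By induction, every bank of block $i_r$ has count at least $K^{r+1}$ from the corresponding opening onwards.

Thus every bank of the two blocks $i_{z-1}$ and $i_z$ has count at least $K^z>4N$. For any state, one of these two blocks contributes a whole bank to $L_{p'}-L_p$. Finally, (1) gives $F\ge(1-1/K)K^{z+1}>4N$. ∎

**Lemma 7 (regular steps open every state).** There is $T_1=2^{O(n)}$ with the following property. For every label $p$, every sequence of $T_1$ steps, at most $N$ of them irregular, contains a regular step just before which $\Lambda-L_p>4N$.

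*Proof.* Extend the sequence forever by regular steps. A unit's count is at most $\Lambda/2+1$ plus its number of irregular steps. Therefore
$$|y|\le m(\Lambda/2+1)+N,\tag{2}$$
and $\Lambda\to\infty$.

**Invariants.** Fix a ring, of length $\ell'$. Write $Y_i=Y_i^0$, $I_i=I_i^0$ and $Y=\sum_iY_i$. Let $\mu_i$ be the least count in bank $0$ of block $i$, and put
$$\lambda_i=I_i+2\mu_i,\qquad\lambda=\min_i\lambda_i.$$
Say that block $i$ *fires* when its bank $0$ takes a regular step. This requires $\lambda_i=\lambda=\Lambda$.

A unit in any bank of block $i$ can take a regular step only when its count is at most $\mu_i$. So its count is always at most $\mu_i+1$ plus its number of irregular steps. This gives
$$2\mu_i=Y_i/K+O(N),\qquad I_i^\beta\le I_i+O(N).\tag{3}$$
Since $I_i-I_{i+1}=Y_{i+1}-Y_{i-1}$, we obtain
$$K(\lambda_i-\lambda_{i+1})=Y_i+(K-1)Y_{i+1}-KY_{i-1}+O(N).\tag{4}$$

When block $i$ fires, $I_i$ is unchanged, so $\lambda-2\sum_j\mu_j$ does not increase. Other regular steps leave this quantity unchanged, and an irregular step raises it by at most $2$. Therefore
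$$\Lambda\le\lambda\le Y/K+2N.$$
In particular $Y\to\infty$, and $\lambda\le2Y/K$ once $Y\ge N^2$.

**Checkpoints.** A *checkpoint for block $i$ with value $S$* is a moment at which
$$Y\ge N^2,\qquad Y_{i-1}=Y_i=S,\qquad I_i\le5S/K.$$

*Claim.* Suppose that at some moment $Y=Y^\circ\ge N^2$, $Y_i\ge Y^\circ/3$ and $Y_{i+1}\le Y_i$. Then there is a first moment from then on with $Y_{i+1}=Y_i$. Until that moment only blocks $i$ and $i+1$ of this ring fire. That moment is a checkpoint for $i+1$, with value $\Theta(Y^\circ)$.

To prove this, note that as long as only these two blocks have fired and $Y_{i+1}\le Y_i$, we have $Y\le Y^\circ+N+2Y_i\le6Y_i$. Every other block $j$ then has $I_j\ge Y_i>2Y/K$, so it cannot fire.

By (4), block $i$ fires only while $Y_i=O(Y^\circ)$. Since $Y\to\infty$, the count $Y_{i+1}$ catches up with $Y_i$, at a value $S=\Theta(Y^\circ)$. At that moment every $j\ne i+1$ has $I_j\ge S>\lambda$. Hence
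$$I_{i+1}\le\lambda\le2(2S+I_{i+1})/K,$$
which gives $I_{i+1}\le5S/K$. The claim follows.

Apply the claim to a block with largest $Y_i$ at the moment when $Y=N^2$, and then apply it at each resulting checkpoint. We obtain checkpoints indexed by consecutive integers $r$, where checkpoint $r$ is for block $r\bmod\ell'$ and has value $S_r\ge N^2/3$. The first value is $\Theta(N^2)$.

**Growth.** Let $U_r\le5S_r/K$ be the value of $Y_{r+1}$ at checkpoint $r$. Between checkpoints $r$ and $r+1$, consider
$$\delta=Y_r+(K-1)Y_{r+1}-KS_r.$$
By (4), there is a constant $C_0$ such that block $r$ fires only when $\delta\le C_0N$, and block $r+1$ fires only when $\delta\ge-C_0N$.

Initially $\delta<-C_0N$. Each increment of $Y_r$ or $Y_{r+1}$ raises $\delta$ by between $1$ and $K$. So until $\delta$ first exceeds $C_0N$, the count $Y_{r+1}$ grows by only $O(N)$, and the next checkpoint is not yet reached. From then until that checkpoint, $Y_r$ grows by at most $N$. Evaluating $\delta$ at the crossing gives
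$$S_{r+1}=KS_r-(K-1)U_r+O(N).$$
In particular, $K-6\le S_{r+1}/S_r\le K+1$.

After the first lap of the ring, block $r+1$ has not fired between checkpoints $r+2-\ell'$ and $r$. Hence $U_r\le S_{r+2-\ell'}+N$. Since $N\ge2^\ell$, after the first lap we have
$$S_{r+1}/S_r=K\big(1+O(2^{-\ell})\big).\tag{5}$$

We also have
$$I_r\le6S_r/K\quad\text{whenever }\Lambda\le S_r/2.\tag{6}$$
Before checkpoint $r$, this follows from monotonicity. After it, every block $j\ne r$ has $I_j\ge S_r$ and cannot fire while $\Lambda\le S_r/2$. So $I_r$ gains at most $N$.

**Aligning the rings.** Let $p=(i,j,t)$. Both rings start with values $\Theta(N^2)$ and have ratios in $[K-6,K+1]$. We can therefore choose checkpoints $r$ and $r'$ of the two rings whose values are within a factor $\sqrt{K+1}$, each past the first lap and among the first $O(\ell)$ checkpoints.

By the Chinese remainder theorem, adding the same nonnegative integer less than $\ell(\ell+1)$ to both indices makes
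$$r\equiv i\pmod\ell,\qquad r'\equiv j\pmod{\ell+1}.$$
By (5), the two values are still within a factor $2\sqrt K$. Let $S$ be the smaller one. Then $N^2/3\le S\le N^22^{O(\ell^2)}=2^{O(n)}$.

Consider the last moment with $\Lambda\le S/2$. A step raises $\Lambda$ by at most $2$, so $\Lambda\ge S/2-2$. By (3), (6) and the choice of $K$,
$$L_p\le\frac{24(g+1)}{\sqrt K}\,S+O(N)\le S/4.$$
Thus $\Lambda-L_p>5N$. Each step lowers this difference by at most $1$, and one of the next $N+1$ steps is regular. By (2), all of this happens within $2^{O(n)}$ steps. ∎

### 5.3 Hiding two actions

Let the pool $P$ be a set of $n-2m\ge gk$ actions. For a set $U$ of actions, write $c(U)=\sum_{x\in U}c_x$.

**Lemma 8.** Given a sequence of at most $4N$ plays from $P$, there are a set $X\subseteq P$ with $|P\setminus X|\le(1-2\eta)n$ and at most $8sn$ *conflicting* pairs with the following property.

For any distinct, nonconflicting $u,h\in X$, put $D=P\setminus\{u,h\}$. Then there is a nonempty $E\subseteq D$, with $|E|\le s\sqrt n+1$, such that after every prefix of the sequence
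$$c_u\le c(D)+c(E),\qquad c_h\le c(D)+c(D\setminus E).\tag{7}$$

*Proof.* Put $\omega_i=0$ for $i\le0$. For $i\ge0$ define
$$V_i=\omega_{i-s+1}+\dots+\omega_i,\qquad\omega_{i+1}=2V_i+1.$$
Then $\omega_{i+1}\ge2\omega_i$. For $i\ge1$ it follows that $\omega_{i+1}=3\omega_i-2\omega_{i-s}\ge\theta\omega_i$.

Scan the sequence. For $i=1,2,\dots$, *mark* as $d_i$ the first unmarked action whose count reaches $\omega_i$. At most $1+\log_\theta(4N)$ actions are ever marked. Call the others *free*.

*Stage $i$* consists of the moments when exactly $i$ actions are marked. There are at most $n$ stages. Let $Z_i=\{d_j: j\ge1,\ i-s<j\le i\}$. During stage $i$, we have $c(Z_i)\ge V_i$, and every free action has count at most $2V_i$.

Call the first two free actions whose counts ever exceed $V_i$ *critical for $i$* (or fewer, if fewer exist). Two actions conflict if they are critical for stages less than $s$ apart. There are at most $8sn$ such pairs.

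Let $X$ consist of the free actions that are critical for at most $\sqrt n$ stages. Then
$$|P\setminus X|\le1+\log_\theta(4N)+2\sqrt n\le(1-2\eta)n.$$
Given $u$ and $h$, let $E$ be the union of the sets $Z_i$ over the stages for which $u$ is critical, together with one free action other than $u,h$.

Consider a moment in stage $i$, and let $x\in\{u,h\}$.

* If $x=u$ is critical for $i$, then $Z_i\subseteq E$, so $c_u\le2V_i\le c(D)+c(E)$.
* If $x=h$ is critical for $i$, then nonconflict gives $Z_i\subseteq D\setminus E$. The second inequality follows in the same way.
* If $x$ is not critical for $i$ and $c_x\le V_i$, then $c_x\le c(D)$.
* If $x$ is not critical for $i$ and $c_x>V_i$, then two other free actions have already exceeded $V_i$. One of them lies in $D\setminus Z_i$, so $c(D)\ge2V_i\ge c_x$. ∎

### 5.4 The games

The actions are the pool $P$ together with $A=\{a_v\}$ and $B=\{b_v\}$, both indexed by the units. Identify $gk$ pool actions with the labels, and put $\rho_p=0$ for the remaining pool actions. The opponent's fixed order ranks $B$ first, then $A$, then $P$.

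Take distinct labels $u,h$ and a nonempty $E\subseteq D=P\setminus\{u,h\}$. Define $G(u,h,E)$ by the following rules and skew-symmetry.

* $M[b_v,a_w]=1-W_{vw}$.
* $M[x,a_w]=1-\rho_x(w)$ for $x\in\{u,h\}$.
* $M[d,a_w]=-\rho_d(w)$ for $d\in D$.
* Every action of $B$ beats every action of $D$.
* Every action of $D\setminus E$ beats every action of $E$.
* Every action of $E$ beats $h$, and $h$ beats $u$.
* All other pairs tie.

The game is permissible. Indeed, $a_v$ beats $b_v$ and loses to $b_w$ for any other unit $w$ of its block. Action $u$ beats $a_w$ whenever $\rho_u(w)=0$, and such a $w$ exists. The other requirements are explicit in the rules.

Only $a_v$ beats $b_v$, and only $h$ beats $u$. No action of $D$ beats an action of $A\cup B\cup\{u\}$.

Let $y_v=c_{a_v}$, so that plays from $A$ are steps of the counting system. Let $\sigma$ denote the score minus $c(D)$; this common shift does not change the leader. Direct calculation gives
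$$
\begin{aligned}
\sigma(b_v)&=|y|-L_v,\\
\sigma(a_w)&=-\sum_v(1-W_{vw})\,c_{b_v}-\sum_{p\in P}(1-\rho_p(w))\,c_p,\\
\sigma(u)&=|y|-L_u-c(P\setminus\{u\}),\\
\sigma(h)&=|y|-L_h+c_u-c(E)-c(D),\\
\sigma(d)&\le c_h-c(D\setminus E)-c(D)\qquad(d\in E),\\
\sigma(d)&\le0\qquad(d\in D\setminus E).
\end{aligned}\tag{8}
$$
In particular, $\max_B\sigma=F\ge0$. **The first two formulas do not depend on $u,h,E$, and the third does not depend on $h,E$.**

The next lemma shows that a successful player must keep taking steps.

**Lemma 9.** Consider an initial segment of play with at most $N$ misses. Suppose the opponent plays only in $A\cup B\cup\{u\}$, and plays $u$ at most $2N$ times. Then $c(P)\le4N$, and the player plays outside $A$ at most $T_2:=4N+(2N+1)mN$ times.

*Proof.* Place $\max\{\sigma(a_w),0\}$ tokens on each unit $w$, and let $\Psi$ be their total. A play of $b_v$ raises $\sigma(a_v)$ by $1$, and nothing else raises $\sigma(a_v)$.

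The opponent plays $a_w$ only if $\sigma(a_w)>F\ge0$. A win against $a_w$ therefore removes a token from $w$. Wins against $B\cup\{u\}$ do not use $B$. Hence $\Psi$ never rises in a won round, and it rises by at most $1$ in a miss. So $\Psi$ falls in at most $N$ rounds.

Every pool play is a miss, a win against $u$, or a win against $A$ that lowers $\Psi$. This gives $c(P)\le4N$.

The won rounds that leave $\Psi$ unchanged form at most $2N+1$ intervals. Fix one. Within it, each round against $A$ moves a token along an arc $w\to v$, where $b_v$ beats $a_w$ and $\sigma(a_v)\ge0$ beforehand. In particular, a negative $\sigma(a_v)$ never rises within the interval.

Suppose the arcs used in the interval contain a directed cycle $\Gamma$. For every unit $v$,
$$\sum_{w\in\Gamma}(1-W_{vw})\ge0.$$
Indeed, the only possible negative term is the $-1$ at $w=v$, and the predecessor of $v$ on $\Gamma$ cancels it. By (8), $\sum_{w\in\Gamma}\sigma(a_w)\le0$ at all times.

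Each value $\sigma(a_w)$ with $w\in\Gamma$ is positive at some moment of the interval. So each is nonnegative at its start, and hence all are zero at its start. The play that first makes one of them positive makes its predecessor negative. That predecessor can then never become positive in the interval, a contradiction.

Thus the arcs are acyclic. Each of the at most $N$ tokens moves at most $m$ times in the interval. Adding the misses, the wins against $u$ and the rounds that lower $\Psi$ gives the bound $T_2$. ∎

### 5.5 Proof of Theorem 3(b)

Let $T=T_1+T_2=2^{O(n)}$. Let $\mathcal G$ be the family of games $G(u,h,E)$ with $|E|\le s\sqrt n+1$. Then $|\mathcal G|=2^{o(n)}$.

Suppose a deterministic player has at most $N$ misses in the first $T$ rounds of every game in $\mathcal G$. We derive a contradiction.

Define a reference run $R_0$ in which the opponent maximizes $\sigma$ over $A\cup B$ only. For each label $u$, define $R_u$ in the same way using $A\cup B\cup\{u\}$. By (8), $R_0$ does not depend on the game, and $R_u$ depends only on $u$.

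**Choosing two games.** Call the first $q$ states to open in $R_0$ *early*, or all that open if there are fewer. Apply Lemma 8 to the first $4N$ pool plays of $R_0$, or to all of them if there are fewer.

The number of labels in $X$ whose state is not early is at least
$$gk-(1-2\eta)n-gq\ge\eta n.$$
By convexity, the number of pairs of such labels sharing a state is at least
$$\frac{\eta n}{2}\Big(\frac{\eta n}{k}-1\Big)\ge\frac{\eta n}{2}(\eta g-1)>(8s+1)n.$$
More than $n$ of these pairs are nonconflicting, so two of them have the same lower-type member. Call these pairs $(u,h)$ and $(u,h')$. Let $E$ and $E'$ be the sets supplied by Lemma 8.

**Both games follow $R_u$.** We claim that, during the first $T$ rounds, play in $G(u,h,E)$ agrees with $R_u$ up to and including the opponent's $(2N+1)$-st use of $u$, or throughout if there is no such use.

Suppose play agrees so far and the opponent has used $u$ at most $2N$ times. Lemma 9 gives $c(P)\le4N$. There are two cases.

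*Fewer than $q$ states have been open so far.* This case also held at all earlier moments, so by induction play has followed $R_0$ as well. The common state of $u$ and $h$ is not early, so it is not open. Thus $L_u,L_h\ge\Lambda$. By (7) and (8), every pool action has $\sigma\le F$. Since $B$ has priority, the opponent's next action agrees with both $R_0$ and $R_u$.

*At least $q$ states have been open.* By Lemma 6 and (8),
$$\sigma(h)-\sigma(u)\le c(P)-(L_h-L_u)<0.$$
Also $\sigma(d)\le4N<F$ for every $d\in D$. So the leader lies in $A\cup B\cup\{u\}$, and the next action agrees with $R_u$.

This proves the claim. The same argument applies to $G(u,h',E')$.

**The opponent uses $u$ at least $2N+1$ times.** Otherwise all $T$ rounds follow $R_u$, and by Lemma 9 the player takes at least $T_1$ steps.

A play of $a_v$ wins in this run only if the opponent plays $b_v$. In that case $L_v=\Lambda$, so the step is regular. Hence at most $N$ steps are irregular, and Lemma 7 applies.

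Its proof gives a moment with $\Lambda-L_u>5N$ that is followed by $N+1$ further steps among the first $T_1$. One of these steps is a won round. Just before it, $\Lambda-L_u>4N\ge c(P)$, so $\sigma(u)>F$. The opponent therefore does not play in $B$ in that round, a contradiction.

**Conclusion.** The two games produce identical play through $2N+1$ rounds in which the opponent uses $u$. Winning such a round requires $h$ in one game and $h'\ne h$ in the other. So the player has at least $N+1$ misses in one of the games, contrary to our assumption.

Thus every deterministic player has more than $N$ misses within $T$ rounds of some game in $\mathcal G$. By averaging, every randomized player has at least
$$N/|\mathcal G|=(3-\varepsilon)^n\,2^{-o(n)}$$
expected misses in some game. Running the argument with $\varepsilon/2$ in place of $\varepsilon$ proves Theorem 3(b). ∎
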